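# A short proof of the Kuo–Williams mirror theorem for tropical Lagrangian coamoebae

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a bounded complex of finite free modules over $\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]$, Kuo and Williams attach a complex of constructible sheaves on the real $n$-torus. Their main theorem says that the two complexes are mirror. Their proof uses monoidality of the wrapping functor and rigidity of constructible sheaves under convolution. We prove the theorem with one chain of adjunctions and one commutative square. As a by-product, we prove their conjecture that projective dimension is a lower bound for the dimension of the support of a mirror sheaf.

## 1. The theorem

### Notation

Let $T=\mathbb R^n/\mathbb Z^n$ and $R=\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]$. Let $\pi:\mathbb R^n\to T$ and $p:\mathbb R^n\to\mathrm{pt}$ be the projections.

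Write $\mathrm{Sh}(X)$ for the unbounded derived category of sheaves of complex vector spaces on $X$, and $\mathrm{Loc}(X)$ for the full subcategory of locally constant objects. All functors, including $\mathrm{Hom}$, are derived. For a closed set $S\subset\mathbb R^n$, let $\mathbb C_S$ be the constant sheaf on $S$, extended by zero. Put
$$\Gamma_c=p_!,\qquad \omega=p^!\mathbb C,\qquad P=\pi_!\omega .$$

For $m\in\mathbb Z^n$, let $\tau_m$ be pushforward along $x\mapsto x+m$. Both $\pi$ and $p$ are invariant under this translation, so we identify
$$\pi_!\tau_m=\pi_!,\qquad \Gamma_c\tau_m=\Gamma_c .$$
Let $t_m:\omega\to\tau_m\omega$ be the canonical isomorphism. The assignment $z^m\mapsto\pi_!(t_m)$ identifies $R$ with $\mathrm{Hom}(P,P)$. This is the normalization of [KW], and we verify it in Section 2.

The *wrapping functor* $W:\mathrm{Sh}(T)\to\mathrm{Loc}(T)$ is the left adjoint of the inclusion. The *mirror functor* is
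$$\Phi=\mathrm{Hom}(P,W(-)):\mathrm{Sh}(T)\longrightarrow D(R).$$

### Statement

Let $F^\bullet$ be a bounded sequence of finite free modules $F^k=R^{I_k}$ and homomorphisms $d^k:F^k\to F^{k+1}$. We do not assume $d^2=0$. Put $I=\bigsqcup_k I_k$. For $j\in I_k$ and $i\in I_{k+1}$, write the $ij$-entry of $d^k$ as
$$\sum_{m\in E_{ij}}c_{ijm}z^m,\qquad c_{ijm}\neq0 .$$

Call a family $(S_i)_{i\in I}$ of subsets of $\mathbb R^n$ *admissible* if each $S_i$ is compact and contractible, and $S_i+m\subset S_j$ whenever $m\in E_{ij}$. By compactness, $\pi_*\mathbb C_{S_i}=\pi_!\mathbb C_{S_i}$. For $m\in E_{ij}$, restriction gives maps
$$r^m_{ij}:\mathbb C_{S_j}\to\mathbb C_{S_i+m}=\tau_m\mathbb C_{S_i},
\qquad
\phi^m_{ij}=\pi_!(r^m_{ij}):\pi_*\mathbb C_{S_j}\to\pi_*\mathbb C_{S_i}.$$
Define a sequence of sheaves $C^\bullet$ by
$$C^k=\bigoplus_{i\in I_k}\pi_*\mathbb C_{S_i},\qquad (d_C)_{ij}=\sum_{m\in E_{ij}}c_{ijm}\,\phi^m_{ij}.$$

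The principal example depends on a choice of points $x_i\in\mathbb R^n$. Let $S_j(F^\bullet)$ be the union of the convex hulls
$$[\,x_{i_0},\ x_{i_1}+m_1,\ \dots,\ x_{i_s}+m_1+\dots+m_s\,]\tag{1}$$
over all chains with $s\ge0$, $i_0=j$ and $m_\ell\in E_{i_\ell i_{\ell-1}}$. (Kuo and Williams also allow chains that skip degrees. These give faces of the simplices (1), so the union is the same.) The set $T(F^\bullet)=\bigcup_j\pi(S_j(F^\bullet))$ is the *tropical Lagrangian coamoeba* of $F^\bullet$.

**Theorem 1** ([KW, Theorem 4.7]). *Let $(S_i)$ be any admissible family.*

*(a) Applying $\Phi$ term by term gives a canonical isomorphism $\Phi(C^\bullet)\cong F^\bullet$ of sequences of $R$-modules.*

*(b) If $F^\bullet$ is a cochain complex, then so is $C^\bullet$.*

*(c) The family $(S_i(F^\bullet))$ is admissible for every choice of the points $x_i$, so (a) and (b) apply to it.*

Kuo and Williams also assume that the $S_i$ are subanalytic. This makes the sheaves $C^k$ constructible, but our proof does not need it.

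### Previous work

For $n=2$, Treumann, Williams and Zaslow [TWZ] showed that the mirror of an alternating sheaf is computed by the Kasteleyn matrix, a precursor of the two-term case. They use the coherent–constructible correspondence and convolution with a free local system.

To my knowledge, the only proof of Theorem 1 in the literature is that of [KW]. Its starting point is that maps *into* $W\mathcal F$ are hard to compute, because $W$ is a left adjoint. It therefore dualizes with respect to convolution on $T$. The required duality formula [KW, Lemma 4.9] rests on five results:

1. $W$ is given by an integral kernel, and hence by a convolution (Lemmas 2.1 and 2.2, Proposition 2.6).
2. $W$ is symmetric monoidal (Proposition 2.7).
3. The equivalence $\mathrm{Loc}(T)\simeq D(R)$ is symmetric monoidal (Proposition 2.5).
4. Constructible sheaves on $T$ are rigid under convolution, with an explicit dual (Proposition 2.8).
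5. $W$ sends constructible sheaves to compact objects (a result of Kuo).

The terms and differentials are then computed on the dual side and transported back (Lemmas 4.11 and 4.13).

### What is new

Our proof uses none of these five results, and no other result of [KW]. The key observation is that a compact contractible set $S$ has a canonical morphism
$$u_S:\mathbb C_S\longrightarrow\omega,$$
namely the unique one of integral $1$. It identifies $W\pi_*\mathbb C_S$ with $P$ directly, and its uniqueness identifies the differentials.

The idea of testing $W$ with compactly supported cohomology does appear in [KW, Lemmas 2.3 and 4.11]. There it is applied to the map $\omega_S\to\omega$ out of the Verdier dual of $\mathbb C_S$. Applying it to $u_S$ instead removes the need to dualize, and with it all use of convolution. Compactly supported cohomology on the universal cover is also familiar from the Mellin transform [GL, LMW].

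The proof of Theorem 1 is complete at the end of Section 3. Section 4 gives two consequences, the second of which is [KW, Conjecture 1.1].

## 2. Standard facts

We use three textbook facts. See [KS, Chapters II and III], and [V, HPT] for unbounded complexes.

**(A) Coverings.** The functor $\pi_!$ is left adjoint to $\pi^*$. Over an evenly covered open set, it is the direct sum over the sheets.

**(B) Poincaré duality on $\mathbb R^n$.** The functor $\Gamma_c$ is left adjoint to $p^!$, and $p^!V\cong p^*V[n]$. The counit $\int:\Gamma_c(p^!V)\to V$ is an isomorphism. Translations preserve orientation, so $t_m$ is the shift of the obvious identification $\mathbb C_{\mathbb R^n}=\tau_m\mathbb C_{\mathbb R^n}$, and it preserves $\int$.

**(C) Homotopy invariance.** Every locally constant object on $\mathbb R^n$ is constant. On a contractible closed subset of $\mathbb R^n$, the constant sheaf with value a vector space $V$ has cohomology $V$, in degree $0$.

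For completeness, we check that $\mathrm{Hom}(P,P)=R$. By (A) and (B), $P[-n]=\pi_!\mathbb C_{\mathbb R^n}$ is an ordinary local system. Its stalk at $\pi(0)$ has a basis $(e_a)_{a\in\mathbb Z^n}$ indexed by the sheets, and $\pi_!(t_m)$ acts by $e_a\mapsto e_{a-m}$. Thus $z^m\mapsto\pi_!(t_m)$ is multiplicative. By (A) and (C), evaluation at $e_0$ gives
$$\mathrm{Hom}(P,P)\cong\Gamma(\mathbb R^n,\pi^*\pi_!\mathbb C_{\mathbb R^n})\cong\bigoplus_{a\in\mathbb Z^n}\mathbb C e_a .$$
This sends $\pi_!(t_m)$ to $e_{-m}$, so the $\pi_!(t_m)$ form a basis, as required.

Since $P$ is locally constant, $WP=P$. Hence
$$\Phi(P)=R,\qquad \Phi\pi_!(t_m)=\text{multiplication by }z^m.\tag{2}$$

## 3. Proof of Theorem 1

**Lemma 2.** *Let $u$ be a morphism in $\mathrm{Sh}(\mathbb R^n)$. If $\Gamma_c(u)$ is an isomorphism, then so are $W\pi_!(u)$ and $\Phi\pi_!(u)$.*

*Proof.* Let $L\in\mathrm{Loc}(T)$. By (B) and (C), $\pi^*L\cong p^!V$ for some complex $V$. Therefore
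$$\mathrm{Hom}(W\pi_!G,L)\cong\mathrm{Hom}(\pi_!G,L)\cong\mathrm{Hom}(G,p^!V)\cong\mathrm{Hom}(\Gamma_cG,V),$$
naturally in $G\in\mathrm{Sh}(\mathbb R^n)$. So $W\pi_!(u)$ induces an isomorphism on $\mathrm{Hom}(-,L)$ for every $L$. Apply Yoneda's lemma in $\mathrm{Loc}(T)$. ∎

**Proof of (a).** Let $S\subset\mathbb R^n$ be compact and contractible. By (C), $\Gamma_c(\mathbb C_S)=\mathbb C$, spanned by the constant section $1$. By the adjunction in (B), the rule $u\mapsto\int u(1)$ is therefore a bijection from morphisms $\mathbb C_S\to\omega$ to complex numbers. The same holds for morphisms $\mathbb C_S\to\tau_m\omega$, because $t_m$ is an isomorphism preserving $\int$.

Let $u_S:\mathbb C_S\to\omega$ be the morphism with $\int u_S(1)=1$. Then $\Gamma_c(u_S)$ is an isomorphism. By Lemma 2 and (2), we get an isomorphism
$$\alpha_S=\Phi\pi_!(u_S):\ \Phi(\pi_*\mathbb C_S)\xrightarrow{\ \sim\ }R .$$

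For $m\in E_{ij}$, the square
$$\begin{array}{ccc}
\mathbb C_{S_j}&\xrightarrow{\ \ r^m_{ij}\ \ }&\tau_m\mathbb C_{S_i}\\[4pt]
{\scriptstyle u_{S_j}}\big\downarrow&&\big\downarrow{\scriptstyle \tau_m u_{S_i}}\\[4pt]
\omega&\xrightarrow{\ \ t_m\ \ }&\tau_m\omega
\end{array}$$
commutes. Indeed, restriction preserves $1$ and translation preserves $\int$, so both composites send $1$ to a class of integral $1$.

Applying $\Phi\pi_!$ to the square and using (2) gives
$$\alpha_{S_i}\circ\Phi(\phi^m_{ij})=z^m\,\alpha_{S_j}.$$
Multiply by $c_{ijm}$ and sum over $m$. The result says that the isomorphisms $\bigoplus_{i\in I_k}\alpha_{S_i}:\Phi(C^k)\to F^k$ carry $\Phi(d_C)$ to $d$. Their definition involves no choices. ∎

**Proof of (b).** A section of $\pi_*\mathbb C_S$ over $U$ is a locally constant function $f$ on $S\cap\pi^{-1}(U)$, and $(\phi^m_{ij}f)(x)=f(x+m)$. So for fixed $i$ and $l$, the composite $\phi^m_{ij}\phi^{m'}_{jl}$ depends only on $a=m+m'$. Group the terms of $(d_C^2)_{il}$ according to $a$. Each group has total coefficient
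$$\sum_j\ \sum_{m+m'=a}c_{ijm}\,c_{jlm'} .$$
This is the coefficient of $z^a$ in $(d^2)_{il}$, which is zero. ∎

**Proof of (c).** The set $S_j(F^\bullet)$ is a finite union of compact convex sets containing $x_j$. It is therefore compact and star-shaped, hence contractible. Let $m\in E_{ij}$. Any chain starting at $i$ can be prefixed by the step from $j$ to $i$ with exponent $m$. The hull (1) of the new chain contains the translate by $m$ of the old hull. Hence $S_i(F^\bullet)+m\subset S_j(F^\bullet)$. ∎

This proves Theorem 1.

## 4. Two consequences

### The total complex

Theorem 1 is a termwise statement, as in [KW]. The corresponding statement in the derived category follows formally, and we include the argument.

**Corollary 3.** *Suppose $F^\bullet$ is a complex, and let $C\in\mathrm{Sh}(T)$ be the object represented by $C^\bullet$. Then $\Phi(C)\cong F^\bullet$ in $D(R)$. In particular, if $F^\bullet$ resolves a module $M$, then $M$ is mirror to a constructible complex supported in $T(F^\bullet)$.*

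*Proof.* Identify $\Phi(C^k)$ with $F^k$ by Theorem 1. Let $F^{\ge k}$ and $C^{\ge k}$ be the brutal truncations. By descending induction on $k$, we construct isomorphisms $a_k:F^{\ge k}\to\Phi(C^{\ge k})$ that commute with the projections to $F^k[-k]$. For large $k$, both objects are zero.

Given $a_{k+1}$, consider the truncation triangles
$$F^k[-k-1]\xrightarrow{\ \delta\ }F^{\ge k+1}\to F^{\ge k}\to F^k[-k],$$
$$F^k[-k-1]\xrightarrow{\ \delta'\ }\Phi(C^{\ge k+1})\to\Phi(C^{\ge k})\to F^k[-k].$$
Since $\Phi(d_C^k)=d^k$, the maps $\delta$ and $a_{k+1}^{-1}\delta'$ agree after projection to $F^{k+1}[-k-1]$. Since $F^k$ is free, a morphism $F^k[-k-1]\to F^{\ge k+1}$ is the same as a homomorphism $F^k\to\ker d^{k+1}\subset F^{k+1}$, so it is determined by this projection. Thus $\delta'=a_{k+1}\delta$. Completing $(\mathrm{id},a_{k+1})$ to an isomorphism of triangles gives $a_k$.

For $k\ll0$ this is the required isomorphism. For the last assertion, take $S_i=S_i(F^\bullet)$. These sets are compact polyhedra, so $C$ is constructible. ∎

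### The minimality conjecture

The next statement is [KW, Conjecture 1.1]. Kuo and Williams prove it when $\mathcal F$ is concentrated in one cohomological degree [KW, Theorem 6.1]. We combine their filtration by simplices with Lemma 2 and with the ghost lemma of Kelly [Ke], whose relation to projective dimension is developed in [Ch, §8]. The needed arguments are given in full.

**Theorem 4.** *Let $\mathcal F$ be a constructible complex on $T$, and suppose that $\Phi(\mathcal F)$ is isomorphic to a nonzero $R$-module $M$. Then*
$$\operatorname{pd}M\le\dim\operatorname{supp}\mathcal F .$$

*Proof.* Put $q=\dim\operatorname{supp}\mathcal F$. Call an object of $D(R)$ *free* if it is a finite direct sum of shifts of $R$.

*Step 1: if $G\in\mathrm{Sh}(\mathbb R^n)$ and $\Gamma_cG$ has finite-dimensional total cohomology, then $\Phi(\pi_!G)$ is free.* The counit in (B) is invertible, so the unit $G\to p^!\Gamma_cG$ induces an isomorphism on $\Gamma_c$. Its target is a finite direct sum of shifts of $\omega$, because $\Gamma_cG$ is a finite direct sum of shifts of $\mathbb C$. Now apply Lemma 2 and (2).

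*Step 2: $M$ is built from $q+1$ free objects.* By the subanalytic triangulation theorem [KS, §8.2], there is a finite triangulation of $T$ such that the cohomology sheaves of $\mathcal F$ are constant on each open simplex. The support of $\mathcal F$ lies in the $q$-skeleton.

Let $\mathcal F_k$ be the restriction of $\mathcal F$ to the $k$-skeleton, and $\mathcal F_\sigma$ its restriction to an open simplex $\sigma$, both extended by zero. There are exact triangles
$$\bigoplus_{\dim\sigma=k}\mathcal F_\sigma\to\mathcal F_k\to\mathcal F_{k-1}.$$
The inclusion of $\sigma$ lifts to a map $s:\sigma\to\mathbb R^n$, so $\mathcal F_\sigma=\pi_!s_!(\mathcal F|_\sigma)$. By Step 1, $\Phi(\mathcal F_\sigma)$ is free. Setting $X_k=\Phi(\mathcal F_k)$, we obtain exact triangles
$$A_k\to X_k\to X_{k-1},\qquad A_k\text{ free},\quad X_{-1}=0,\quad X_q\cong M .$$

*Step 3: the ghost lemma.* A *ghost* is a morphism in $D(R)$ that induces zero on cohomology. We claim that a composite
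$$X_k\xrightarrow{\ h\ }Y_0\xrightarrow{\ g_0\ }Y_1\to\cdots\xrightarrow{\ g_k\ }Y_{k+1}$$
vanishes whenever $g_0,\dots,g_k$ are ghosts. This is clear for $k=-1$. For $k\ge0$, the restriction of $g_0h$ to $A_k$ is a ghost out of a free object, so it is zero. Hence $g_0h$ factors through a morphism $h':X_{k-1}\to Y_1$. By induction $g_k\cdots g_1h'=0$, which proves the claim.

*Step 4: conclusion.* Put $M_0=M$, and choose exact sequences
$$0\to M_{j+1}\to Q_j\to M_j\to0$$
with each $Q_j$ a free module. The shifted connecting maps $g_j:M_j[j]\to M_{j+1}[j+1]$ are ghosts for degree reasons. By Step 3, $g_q\cdots g_0=0$. Under the dimension-shifting isomorphism
$$\mathrm{Ext}^{q+1}_R(M,M_{q+1})\cong\mathrm{Ext}^1_R(M_q,M_{q+1}),$$
this composite corresponds, up to sign, to the class of $0\to M_{q+1}\to Q_q\to M_q\to0$. That sequence therefore splits. So $M_q$ is projective, and $\operatorname{pd}M\le q$. ∎

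If $F^\bullet$ is a free resolution of $M\neq0$ of length $\operatorname{pd}M$, then (1) gives $\dim T(F^\bullet)\le\operatorname{pd}M$. By Corollary 3 and Theorem 4, equality holds, and no constructible mirror of $M$ has support of smaller dimension.
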